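\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vess}{V^{\mathrm{ess}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tF}{\mathsf{F}}
\DeclareMathOperator{\rk}{rk}
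\DeclareMathOperator{\wt}{wt}

\title{Asymptotically minimal cell structures for graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Morse inequalities for the unordered configuration spaces of a graph become sharp as the number of particles grows. In each degree in which there is homology, our cell structures have a number of cells that is eventually a polynomial of the same degree as the Betti number and, unless this degree is zero, with the same leading coefficient. This lifts the growth theorems of An, Drummond-Cole, and Knudsen from homology to the homotopy type. It determines asymptotically the least number of relations needed to present a graph braid group, and it extends the upper bound conjectured by Ramos to all local coefficient systems, uniformly. The error term is optimal, as we show by calculating the degree of growth of torsion.
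\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph, and let
\[
B_k(\Gamma)=\{S\subseteq\Gamma : |S|=k\}
\]
be its $k$th unordered configuration space. If $\Gamma$ is connected, then $B_k(\Gamma)$ is a classifying space for its fundamental group, the $k$th braid group of $\Gamma$ (see Abrams \cite{Abr}). A cell structure on this homotopy type therefore supplies both a presentation of the group and a free resolution of its trivial module. We determine how small such a structure can be when $k$ is large.

We take $\Gamma$ to be \emph{normal}: it is connected, it has no bivalent vertices, and it has an \emph{essential} vertex, meaning a vertex $v$ of valence $d(v)\geq3$. Up to homeomorphism, the only connected graphs excluded are the point, the interval, and the circle. We write $N$ for the number of essential vertices.

\subsection{Growth phenomena}

For a set $W$ of essential vertices, let $\Delta^W$ be the number of components of $\Gamma\setminus W$, and let $\Delta^i$ be the maximum of $\Delta^W$ over $|W|=i$. These numbers satisfy
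\[
1=\Delta^0\leq\Delta^1<\Delta^2<\cdots<\Delta^N .
\]
Fix a field $\F$ and put $b_i(k;\F)=\dim H_i(B_k(\Gamma);\F)$. An, Drummond-Cole, and Knudsen \cite[Theorem 1.2]{ADK20} proved that, for $i\leq N$, this function of $k$ is eventually a polynomial of degree $\Delta^i-1$. The upper bound had been conjectured by Ramos \cite{Ram}. They later found the leading coefficient \cite[Theorem 1.1]{ADK22}: if $\Delta^i>1$, then
\begin{equation}\label{eq:leading}
b_i(k;\F)\sim\frac{k^{\Delta^i-1}}{(\Delta^i-1)!}\sum_{\substack{|W|=i\\ \Delta^W=\Delta^i}}\ \prod_{w\in W}(d(w)-2).
\end{equation}

The standard cell structures are far larger than these numbers suggest. For the complete graph $\mathsf K_n$ with $n\geq4$, the first Betti number is bounded and the second is linear in $k$. The cube complex of \'Swi\k{a}tkowski \cite{Swi} has on the order of $k^{\binom n2-1}$ cells in each dimension up to $n$. The Morse complex of Farley and Sabalka \cite{FS}, for the usual choice of maximal tree, already has on the order of $k^{n-2}$ cells in dimension one. The cancellations behind \eqref{eq:leading} were found using the action of edge stabilization on homology. A general local system admits no such action, so one might expect the cancellations to be special to constant coefficients.

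\subsection{Growth of cells}

Our main result is that they can be carried out on the space itself.

\begin{theorem}\label{thm:cells}
Let $\Gamma$ be a normal graph. There are finite CW complexes $\mathcal M_k\simeq B_k(\Gamma)$, each with a single vertex, with the following property. For $1\leq i\leq N$, the number $c_i(k)$ of $i$-cells of $\mathcal M_k$ is eventually a polynomial in $k$ of degree $\Delta^i-1$, and, for every field $\F$,
\[
c_i(k)=b_i(k;\F)+O\bigl(k^{\Delta^{i-1}-1}\bigr).
\]
\end{theorem}

Let $m_i(k)$ be the least number of $i$-cells in any CW complex homotopy equivalent to $B_k(\Gamma)$. Since $b_i(k;\F)\leq m_i(k)\leq c_i(k)$, both the degree of growth and the formula \eqref{eq:leading} remain valid with $m_i(k)$ in place of the Betti number. In particular,
\[
m_i(k)\sim b_i(k;\F)\qquad\text{for }2\leq i\leq N.
\]
For $i>N$ we have $m_i(k)=0$ by \cite{Swi}, although $\mathcal M_k$ itself may have cells in these dimensions.

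\begin{corollary}\label{cor:presentations}
If $N\geq2$, then $\pi_1(B_k(\Gamma))$ has a presentation with $b_1(k;\Q)+O(1)$ generators and $b_2(k;\Q)+O(k^{\Delta^1-1})$ relations. The least number of relations in a presentation of this group is asymptotic to $b_2(k;\Q)$.
\end{corollary}

For example, the $k$th braid group of $\mathsf K_n$ can be presented with a bounded number of generators and $\binom n2(n-3)^2k+O(1)$ relations, and this number of relations is optimal up to an additive constant.

\begin{corollary}\label{cor:local}
There is a constant $\kappa$, depending only on $\Gamma$, such that
\[
\frac{\dim H_i(B_k(\Gamma);L)}{\rk L}-b_i(k;\Q)\leq \kappa\,k^{\Delta^{i-1}-1}
\]
for all $k\geq1$, all $1\leq i\leq N$, and every nonzero local system $L$ of finite rank on $B_k(\Gamma)$, over any field. For $i=N$, the same bound holds for the absolute value of the left side.
\end{corollary}

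\subsection{Lower order terms}

To compare cells with homology to the accuracy of Theorem \ref{thm:cells}, we need more than \eqref{eq:leading}. Let $\Gamma_W$ be the graph obtained by cutting $\Gamma$ apart at each vertex of $W$, and put
\[
u_W(t)=\prod_{w\in W}\bigl((d(w)-1)t-1\bigr).
\]

\begin{theorem}\label{thm:expansion}
Fix a field $\F$. To each graph $C$ that is normal or an interval one can attach a polynomial $q_C\in\Z[x,t]$, with $q_C(0,t)=1$, so that every normal graph $\Gamma$ satisfies
\[
\sum_{i,k}b_i(k;\F)\,x^it^k=\sum_{W}x^{|W|}\,u_W(t)\prod_{C}\frac{q_C(x,t)}{1-t}.
\]
Here $W$ runs over all sets of essential vertices and $C$ over the components of $\Gamma_W$.
\end{theorem}

The content of this statement is that the $q_C$ are polynomials. The proof expresses every coefficient of the eventual polynomial $b_i(k;\F)$, except the constant term, through Betti numbers of degree less than $i$ of the graphs $\Gamma_W$.

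The same method gives an integral form of the degree theorem of \cite{ADK20}. Following that paper, we call $W$ \emph{well-separating} if the edges at each $w\in W$ meet at least two components of $\Gamma_W$, and we write $B(-)=\bigsqcup_kB_k(-)$.

\begin{theorem}\label{thm:torsion}
Let $\Gamma$ be normal, and let $p^n$ be a prime power such that $\Z/p^n$ is a summand of $H_i(B(\Gamma);\Z)$. The number of summands $\Z/p^n$ in $H_i(B_k(\Gamma);\Z)$ is eventually a polynomial in $k$ of degree $\max_W\Delta^W-1$, where $W$ runs over the well-separating sets, possibly empty, for which $\Z/p^n$ is a summand of $H_{i-|W|}(B(\Gamma_W);\Z)$.
\end{theorem}

Every prime power occurs for some graph and some degree, by a theorem of An \cite{An}. Already the summands of order $2$ show that the error term in Theorem \ref{thm:cells} cannot be lowered in any degree, whatever cell structures are used.

\begin{corollary}\label{cor:sharp}
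Let $i\geq1$ and $\Gamma=\mathsf K_n$ with $n\geq i+4$. For large $k$, the difference $m_i(k)-b_i(k;\Q)$ lies between two positive multiples of $k^{\Delta^{i-1}-1}$.
\end{corollary}

\subsection{Techniques and previous work}

We prove Theorem \ref{thm:cells} by building a discrete Morse matching on \'Swi\k{a}tkowski's complex. Fixing the number of particles on one edge costs a factor of $k$ in the count of cells. Once this is done, an adjacent vertex offers two alternatives: either the numbers of particles on all of its edges become fixed at no further cost, or the vertex contributes a dimension. Exploring the graph in this way, we pay one factor of $k$ for each component cut out by vertices of the second kind, which accounts for the degree. To obtain the right coefficients, we postpone all further decisions at such a vertex until the exploration has come to a halt.

This alternative is modeled on the one between sinks and star classes in \cite[\S3.3]{ADK20}; sinks are due to Chettih and L\"utgehetmann \cite{CL}. Deriving a matching from a decision tree is an idea of Forman \cite{For00}, and our gluing lemma is the standard patchwork theorem \cite[Theorem 11.10]{Koz}. Theorems \ref{thm:expansion} and \ref{thm:torsion} are proved by localizing the chain complex of \cite{ADK19,ADK20}.

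Discrete Morse theory was brought to this subject by Farley and Sabalka \cite{FS}, and Farley \cite{Far} showed that their matching is perfect for trees. Sawicki \cite{Saw} studied Morse functions for two particles. Ko and Park \cite[\S4]{KP} found presentations with exactly $b_1$ generators for planar graphs; see also \cite{AM,Mac} for further work on presentations with few generators. The interest of Theorem \ref{thm:cells} thus lies mainly in dimensions two and higher.

Hainaut, Knudsen, and Wawrykow \cite{HKW} found the asymptotics of homology with coefficients in the regular representation of the symmetric group and in many Specht modules. For those systems their results are more precise than Corollary \ref{cor:local}, whose merit is uniformity. Formulas for all Betti numbers are known for trees \cite{MS,Ram} and for trees with loops \cite{AK}, and the polynomials $u_W$ occur in Gal's formula for the Euler characteristic \cite{Gal}. It was shown in \cite{ADK22} that torsion grows with degree less than $\Delta^i-1$ when $\Delta^i>1$.

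\subsection{Questions}

We do not determine $m_i(k)$ exactly, and we have no lower bound for twisted homology below the top degree.
\begin{enumerate}
\item Is $m_i(k)$ eventually a polynomial in $k$? For $2\leq i\leq N$, does it agree with $b_i(k;\F_2)$ up to $O(k^{\Delta^{i-2}-1})$?
\item Are the asymptotic Betti numbers of ordered configuration spaces \cite{HKW} also attained by cell structures?
\item Is there an analogue of \eqref{eq:leading} that holds uniformly for unitary local systems?
\end{enumerate}

\subsection{Linear outline}

Section \ref{sec:models} recalls the two models that we use. Section \ref{sec:cells} constructs the matching and deduces Theorem \ref{thm:cells} and its corollaries, given Theorem \ref{thm:expansion}. Section \ref{sec:homology} proves Theorems \ref{thm:expansion} and \ref{thm:torsion}, without using the matching, and then Corollary \ref{cor:sharp}.

\subsection{Conventions}

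In generating functions, $x$ records dimension and $t$ records \emph{weight}, the number of particles. For power series $f$ and $g$ in $t$ and an integer $n\geq1$, we write $f\equiv_ng$ if $(1-t)^n(f-g)$ is a polynomial. The coefficient of $t^k$ in $f-g$ is then eventually a polynomial in $k$ of degree less than $n$. Implied constants may depend on $\Gamma$.

\section{The \'Swi\k{a}tkowski models}\label{sec:models}

We fix notation for graphs and then describe a cube complex and a chain complex modeling $B(\Gamma)$.

\subsection{Graphs and vertex explosion}

Loops and multiple edges are allowed. We write $V$, $\Vess$, and $E$ for the sets of vertices, essential vertices, and edges of $\Gamma$, and $H(v)$ for the set of half-edges at $v$. A half-edge $h$ has a vertex $v(h)$ and an edge $e(h)$.

For $W\subseteq\Vess$, the \emph{explosion} $\Gamma_W$ is formed by replacing each $w\in W$ by $d(w)$ univalent vertices, one on each half-edge at $w$. It has the same edges and half-edges as $\Gamma$. It has $\Delta^W$ components, each normal or an interval. Two edges lie in the same component exactly when they are joined by a sequence of edges in which consecutive terms share a vertex outside $W$.

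The following is well known; compare \cite{ADK22,HKW}.

\begin{lemma}\label{lem:delta}
If $W\subseteq W'$, then $\Delta^W\leq\Delta^{W'}$. Moreover, $\Delta^{i-1}<\Delta^i$ for $2\leq i\leq N$.
\end{lemma}

\begin{proof}
The first claim is clear from the description of the components. If $\varnothing\neq W\neq\Vess$, then connectivity provides an edge $e$ from $W$ to an essential vertex $v\notin W$. Exploding $v$ separates $e$ from the other edges at $v$, so $\Delta^{W\cup\{v\}}>\Delta^W$.
\end{proof}

\subsection{The cube complex}

Let $\Gamma'$ be obtained by inserting a vertex $z_e$ in the middle of each edge $e$. Each half-edge $h$ of $\Gamma$ lies on a unique edge of $\Gamma'$, which we call $y_h$. The ends of $y_h$ are $h$ itself and a half-edge $\bar h$ at $z_{e(h)}$.

A \emph{state} at a vertex $z$ of $\Gamma'$ is the symbol $1$, the symbol $z$, or a half-edge at $z$. These stand for no particle at $z$, a particle resting at $z$, and a particle leaving $z$. A \emph{cell} is a formal commutative product of a monomial in the $y_h$ with one state at each vertex of $\Gamma'$. Its dimension is the number of its states that are half-edges. Its weight is its total degree, each symbol other than $1$ having degree one. The \emph{facets} of a cell are obtained by making one of the replacements
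\[
h\mapsto v(h),\qquad h\mapsto y_h,\qquad \bar h\mapsto z_{e(h)},\qquad \bar h\mapsto y_h ,
\]
where the second and fourth leave the state $1$ behind.

\begin{theorem}[\cite{Swi,CL}; in this form, {\cite[\S5.2]{ADK20}}]\label{thm:cube}
The cells of weight $k$, with these facets, form a finite cube complex homotopy equivalent to $B_k(\Gamma)$.
\end{theorem}

Distinct faces of a cube have distinct states, so this is a regular CW complex.

\subsection{The chain complex}

Let $R$ be $\Z[E]$ or $\F[E]$, with each edge in weight $1$. For $v\in\Vess$, let $D_v$ be the submodule of the free $R$-module on $H(v)$ spanned by the differences $h-h'$. It is free on $d(v)-1$ generators of weight $1$. Define a complex in degrees $1$ and $0$ by
\[
S_v=\bigl(D_v\xrightarrow{\ \partial_v\ }R\bigr),\qquad \partial_v(h-h')=e(h)-e(h').
\]
The next result is the computation of homology by the reduced \'Swi\k{a}tkowski complex, applied to $\Gamma_W$. Tensor products are over $R$, and coefficients are in $\Z$ or $\F$ accordingly.

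\begin{theorem}[{\cite[Theorem 4.5 and Proposition 4.9]{ADK19}, \cite[Theorem 2.10]{ADK20}}]\label{thm:chain}
For $W\subseteq\Vess$, there is an isomorphism of bigraded $R$-modules
\[
H_*(B(\Gamma_W))\cong H_*\Bigl(\bigotimes_{v\in\Vess\setminus W}S_v\Bigr).
\]
\end{theorem}

\section{Growth of cells}\label{sec:cells}

In this section we prove Theorem \ref{thm:cells}, assuming Theorem \ref{thm:expansion}.

\subsection{Matchings and growth}

A \emph{matching} on a set of cells is a family of disjoint pairs $(\sigma,\tau)$ of its elements, with $\sigma$ a facet of $\tau$. It is \emph{acyclic} if there is no cyclic sequence of two or more distinct pairs $(\sigma_j,\tau_j)$ in which each $\sigma_{j+1}$ is a facet of $\tau_j$. Unmatched cells are \emph{critical}. By Forman's theorem, a finite regular CW complex with an acyclic matching is homotopy equivalent to a CW complex having one $i$-cell for each critical $i$-cell; see \cite{For98} or \cite[Theorem 11.13]{Koz}.

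Both cells and Betti numbers will be compared with the series
\[
G_i(t)=\sum_{W\subseteq\Vess,\ |W|=i}\frac{u_W(t)}{(1-t)^{\Delta^W}} .
\]

\begin{proposition}\label{prop:matching}
There is an acyclic matching on the set of all cells such that the numbers $c_i(k)$ of critical cells of dimension $i$ and weight $k$ satisfy $c_0(k)=1$ and
\[
\sum_kc_i(k)t^k\equiv_{\Delta^{i-1}}G_i(t)\qquad\text{for }1\leq i\leq N.
\]
\end{proposition}

We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm:cells}]
Let $\mathcal M_k$ be the complex provided by Theorem \ref{thm:cube}, Proposition \ref{prop:matching}, and Forman's theorem. Extract the coefficient of $x^i$ in Theorem \ref{thm:expansion}. The sets with $|W|=i$ contribute $G_i$, since $q_C(0,t)=1$. A smaller set contributes a polynomial divided by $(1-t)^{\Delta^W}$, where $\Delta^W\leq\Delta^{i-1}$. Hence
\[
\sum_kb_i(k;\F)t^k\equiv_{\Delta^{i-1}}G_i(t)\equiv_{\Delta^{i-1}}\sum_kc_i(k)t^k,
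\]
which gives the estimate and shows that $c_i(k)$ is eventually polynomial.

As $u_W(1)=\prod_{w\in W}(d(w)-2)>0$, the series $G_i$ has a pole of order exactly $\Delta^i$ at $t=1$. This gives the degree if $\Delta^i>\Delta^{i-1}$. Otherwise $i=\Delta^1=1$ by Lemma \ref{lem:delta}, and $c_1(k)$ is eventually constant. The constant is not zero, because $b_1(k;\F)>0$ for $k\geq2$ \cite[Theorem 3.16]{KP}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:presentations} and \ref{cor:local}]
The $2$-skeleton of $\mathcal M_k$ gives the required presentation. Conversely, any presentation complex can be completed to a classifying space by attaching cells of dimension at least three. Since $B_k(\Gamma)$ is aspherical, there must be at least $b_2(k;\Q)$ relations.

Put $\lambda_j=\dim H_j(B_k(\Gamma);L)/\rk L$. The cellular chain complex of $\mathcal M_k$ shows that $\lambda_j\leq c_j(k)$, which is the upper bound. Both $\lambda_j$ and $b_j(k;\Q)$ vanish for $j>N$ by \cite{Swi}, and each sequence has alternating sum $\chi(B_k(\Gamma))$. Therefore $|\lambda_N-b_N(k;\Q)|\leq\sum_{j<N}c_j(k)=O(k^{\Delta^{N-1}-1})$.
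\end{proof}

The rest of the section proves Proposition \ref{prop:matching}.

\subsection{Reductions}

Let $X$ be a set of cells with disjoint subsets $X_1,\ldots,X_n$. We say that $X$ \emph{reduces} to these subsets, and write $X\red X_1,\ldots,X_n$, if there is a matching on $X\setminus\bigcup X_j$ without critical cells whose union with any acyclic matchings on the $X_j$ is acyclic. Reductions can be composed.

A subset $Y\subseteq X$ is \emph{closed in $X$} if no element of $Y$ has a facet in $X\setminus Y$. Let $\eta$ be a half-edge of $\Gamma'$, let $\epsilon$ be either its vertex or its edge, and let $Y$ be a set of cells with state $1$ at the vertex of $\eta$. We call the set $\{\eta,\epsilon\}Y=\eta Y\sqcup\epsilon Y$ a \emph{cylinder}.

\begin{lemma}\label{lem:patch}
If $Y$ is closed in $X$, then $X\red Y,\,X\setminus Y$. If $Y$ is also a cylinder, then $X\red X\setminus Y$.
\end{lemma}

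\begin{proof}
Given matchings on $Y$ and $X\setminus Y$, a cyclic sequence of pairs that enters $Y$ cannot leave it, so it lies in one of the two parts. This proves the first claim. On a cylinder, match $\epsilon\sigma$ with $\eta\sigma$. Exactly two facets of $\eta\sigma$ do not involve $\eta$, and they have different states at the vertex of $\eta$. Thus $\epsilon\sigma$ is the only one that is the lower member of a pair, and the matching is acyclic.
\end{proof}

We will check closedness one vertex at a time. A \emph{local cell} at $v\in V$ is a monomial in the $y_h$ with $h\in H(v)$, multiplied by a state at $v$. A cell is the same thing as a local cell at each $v\in V$ together with a state at each $z_e$. When we pass to a facet, the local cell at $v$ either stays the same or undergoes one of the \emph{moves}
\[
\sigma\mapsto y_h\sigma,\qquad h\sigma\mapsto y_h\sigma,\qquad h\sigma\mapsto v\sigma\qquad(h\in H(v)).
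\]
No move lowers the weight or the exponent of any $y_h$.

If $X_v$ is a set of local cells, we call $Y\subseteq X_v$ \emph{absorbing} if no move leads from $Y$ to $X_v\setminus Y$. In that case $YX'$ is closed in $X_vX'$, for any set $X'$ of choices of the data away from $v$. A reduction of sets of local cells will mean a reduction that is valid after multiplication by every such $X'$.

\subsection{Blocks}

For $A\subseteq H(v)$, let $[A]$ be the set of monomials in the $y_h$ with $h\in A$, so that $[\varnothing]=\{1\}$. Let $P(v)$ be the set of all local cells at $v$, and put
\[
I(A)=[A]\setminus\{1\},\qquad Z(A)=I(A)\sqcup\bigsqcup_{g\in A}g[A].
\]

\begin{definition}
A \emph{block} is a set of cells $X=\prod_{v\in V}X_v\prod_{e\in E}X_e$ whose factors are as follows. Each vertex $v$ is assigned a \emph{type} and a set $A_v\subseteq H(v)$ of \emph{live} half-edges according to the table below, in which $f,g\in H(v)$.
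\[
\begin{array}{c|ccccc}
\text{type}&\tP&\tO&\tZ&\tI&\tF\\ \hline
X_v&P(v)&\{1\}&Z(A)&gI(A)&gy_f[A]\\
A_v&H(v)&\varnothing&A&A&A
\end{array}
\]
The remaining half-edges of $\Gamma$ are \emph{dead}. Each edge $e$ is either \emph{open}, meaning that $X_e$ consists of all four states at $z_e$, or \emph{fixed}, meaning that $X_e$ is a single state and both half-edges of $e$ are dead.
\end{definition}

If $h$ is dead, then the exponent of $y_h$ is constant on the block. A block is empty exactly when some vertex of type $\tZ$ or $\tI$ has no live half-edge. We call such a block \emph{void}, and we retain its types and live sets as part of its data.

\begin{remark}
The sets $[A]$ and $I(A)$ are monomial bases for a polynomial ring and for the ideal generated by its variables, while $Z(A)$ spans a two-term complex whose homology is the syzygy module of that ideal. The reductions below imitate filtrations of these modules.
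\end{remark}

\begin{lemma}\label{lem:local}
Let $X_v$ be as in the table, with live set $A$. Let $h\in A$, and put $y=y_h$ and $A'=A\setminus\{h\}$. Then $yX_v$ is an absorbing subset of $X_v$. Writing $X_v/y=X_v\setminus yX_v$, we have
\begin{align}
P(v)/y&\red Z(A'),\ \{1\};\tag{R1}\\
Z(A)/y&\red Z(A'),\ hI(A');\tag{R2}\\
gI(A)/y&\red gI(A'),\ gy[\varnothing];\tag{R3}\\
gy_f[A]/y&\red gy_f[A'];\tag{R4}\\
Z(A)&\red Z(A')\text{ and the sets }gy[A]\text{ for }g\in A';\tag{R5}\\
gI(A)&\red gI(A'),\ gy[A].\tag{R6}
\end{align}
\end{lemma}

\begin{proof}
In each case, $yX_v$ is the subset of $X_v$ cut out by lower bounds on the exponent of $y$ and on the weight, so it is absorbing. For the reductions we use Lemma \ref{lem:patch} repeatedly.

(R1) We have $P(v)/y=\{h,v\}[A']\sqcup Z(A')\sqcup\{1\}$. The first set is a cylinder. It is absorbing because the move $h\sigma\mapsto y\sigma$ leads out of $P(v)/y$. In its complement, $Z(A')$ is the set of elements of positive weight, so it is absorbing.

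(R2) We have $Z(A)/y=hI(A')\sqcup\{h,y\}\sqcup Z(A')$. The first set is absorbing, since $y\sigma\notin Z(A)/y$ for $\sigma\in I(A')$. The cylinder $\{h,y\}$ is absorbing in the complement, since the result of any move from it involves $h$, $y$, or $v$.

(R3) We have $gI(A)/y=\{gy\}\sqcup gI(A')$, and $gy$ is the only element divisible by $y$.

(R4) The two sides are equal.

(R5) We have
\[
Z(A)=\{h,y\}[A]\sqcup\bigsqcup_{g\in A'}gy[A]\sqcup Z(A'),
\]
and the first set is an absorbing cylinder. A move from $gy[A]$ stays in that set, lands in the cylinder, or leaves $Z(A)$. So each $gy[A]$ is absorbing once the cylinder is removed.

(R6) We have $gI(A)=gy[A]\sqcup gI(A')$, and the first set consists of the elements divisible by $y$.
\end{proof}

\subsection{The matching}

\begin{construction}\label{con:tree}
We build a rooted tree $\T$ of blocks. The root is the set of all cells, in which every vertex has type $\tP$ and every edge is open. A void block has no children. The children of any other block $X$ are given by the first of the following steps that applies, and all choices are arbitrary. There is one child for each possibility listed.
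\begin{enumerate}
\item \emph{Propagation.} Suppose that an open edge $e$ has a dead half-edge $h'$, and let $h$ be its other half-edge. If $h$ is dead, replace $X_e$ by $\{1\}$ or by $\{\bar h\}$. If $h$ is live, replace $X_e$ by $\{1\}$, and replace $X_{v(h)}$ by one of the sets on the right of whichever of (R1)--(R4) matches its type.
\item \emph{Resolution.} Suppose that a vertex $v$ has type $\tZ$ or $\tI$. Choose $h\in A_v$, and replace $X_v$ by one of the sets on the right of (R5) or (R6), respectively.
\item \emph{Seeding.} Suppose that a half-edge $h$ is live, so that $v(h)$ has type $\tP$ or $\tF$. Replace $X_{v(h)}$ by one of the sets on the right of (R1) or (R4), respectively. We call $h$ the \emph{seed}.
\end{enumerate}
Let $r(X)$ be the number of seeding steps on the path from the root to $X$.
\end{construction}

Dead half-edges stay dead, and the only changes of type are $\tP\to\tO$, $\tP\to\tZ$, $\tZ\to\tI$, $\tZ\to\tF$, and $\tI\to\tF$. Every step lowers the quantity
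\[
2\,\#\{\text{live half-edges}\}+\#\{\text{open edges}\}+\#\{\text{vertices of type $\tZ$ or $\tI$}\},
\]
so $\T$ is finite. In a nonvoid leaf, all half-edges are dead, all edges are fixed, and all vertices have type $\tO$ or $\tF$. Such a leaf is a single cell.

\begin{lemma}\label{lem:series}
The set of all cells has an acyclic matching for which
\begin{equation}\label{eq:leaves}
\sum_{i,k}c_i(k)\,x^it^k=\sum_{\sigma}\frac{x^{\dim\sigma}\,t^{\wt\sigma}}{(1-t)^{r(\sigma)}},
\end{equation}
where $\sigma$ runs over the nonvoid leaves of $\T$.
\end{lemma}

\begin{proof}
We construct an acyclic matching on each block $X$ of $\T$, starting with the empty matchings on the leaves. It suffices to arrange that the generating function of the critical cells of $X$ is the sum of those of its children, divided by $1-t$ in the case of seeding.

In a resolution step, $X$ reduces to its children by Lemma \ref{lem:local}.

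In a propagation step, write $X=\{1,z_e,\bar h,\bar h'\}Y$, where $Y$ is the product of the factors other than $X_e$. Since $h'$ is dead, $y_{h'}\sigma\notin X$ for $\sigma\in Y$. The cylinder $\{\bar h',z_e\}Y$ is therefore closed in $X$, and $X\red\{1,\bar h\}Y$. If $h$ is dead, this set reduces to the two children, because $Y$ is closed in it. If $h$ is live, then $y_hY$ is a closed subset of $Y$ by Lemma \ref{lem:local}. The cylinder $\{\bar h,y_h\}Y$ is then closed in $\{1,\bar h\}Y$. Its complement is $Y\setminus y_hY$, which reduces to the children by (R1)--(R4).

In a seeding step, put $y=y_h$. The set $X\setminus yX$ reduces to the children by (R1) or (R4), and so acquires an acyclic matching. Multiplication by $y^j$ preserves and reflects the facet relation, so it carries this matching to an acyclic matching on $y^jX\setminus y^{j+1}X$. The subsets $y^jX$ are cut out of $X$ by lower bounds on the exponent of $y$, so they are closed, and only finitely many of them meet a given weight. By Lemma \ref{lem:patch}, the union of these matchings over $j\geq0$ is acyclic. Summing over $j$ produces the factor $1/(1-t)$.
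\end{proof}

\begin{example}
Let $\Gamma$ consist of two vertices joined by three edges. Number the edges and the vertices, and always make the first available choice. Then \eqref{eq:leaves} becomes
\[
\frac{(1+xt)^2}{1-t}+\frac{2xt^2}{1-t}+\frac{x^2t^4}{(1-t)^3},
\]
where the three terms come from the leaves with zero, one, and two vertices of type $\tF$. For $k\geq2$, the numbers of cells are $1$, $4$, and $\binom{k-2}2+1$, and the Betti numbers are $1$, $3$, and $\binom{k-2}2$.
\end{example}

\subsection{Counting critical cells}

Let $X$ be a block of $\T$ and put $r=r(X)$. Let $X^1,\ldots,X^r$ be the proper ancestors of $X$ to which seeding was applied, in order, and let $h_1,\ldots,h_r$ be the seeds. Define $M(X)$ to be the set of vertices that have both a live and a dead half-edge in some $X^j$.

\begin{lemma}\label{lem:seeds}
Every vertex of $M(X)$ is essential and has type $\tF$ in $X$. The seeds $h_1,\ldots,h_r$ lie in distinct components of $\Gamma_{M(X)}$.
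\end{lemma}

\begin{proof}
A vertex of $M(X)$ has at least two half-edges, so it is essential. Resolution does not apply to $X^j$, so a vertex with both kinds of half-edge in $X^j$ has type $\tF$ there, and it keeps this type.

Propagation does not apply to $X^j$ either, so the two halves of each edge are both live or both dead in $X^j$. It follows that each component of $\Gamma_{M(X)}$ is entirely live or entirely dead in $X^j$. But $h_j$ is live in $X^j$, whereas $h_1,\ldots,h_{j-1}$ are dead.
\end{proof}

A vertex of type $\tF$ contributes one to the dimension, so this lemma already gives $c_i(k)=O(k^{\Delta^i-1})$. For the finer count, we sort the leaves by their vertices of type $\tF$.

\begin{definition}
A child is \emph{exceptional} if it is formed by choosing $X_e=\{\bar h\}$ in a propagation step or by choosing $gy[\varnothing]$ in (R3). For $W\subseteq\Vess$, let $\T_W$ be the subtree of blocks that can be reached from the root by avoiding exceptional children and, whenever (R1) is used at a vertex $v$, choosing $Z(A')$ if $v\in W$ and $\{1\}$ if $v\notin W$.
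\end{definition}

The leaves of $\T_W$ are leaves of $\T$. Throughout $\T_W$, vertices outside $W$ have type $\tP$ or $\tO$, and vertices of $W$ never have type $\tO$. In a nonvoid leaf of $\T_W$, the vertices of type $\tF$ are exactly those of $W$, so the leaf is a cell of dimension $|W|$ and weight $2|W|$.

For $X\in\T_W$, let $\ell(X)$ be the number of components of $\Gamma_W$ all of whose half-edges are live. Define
\[
\phi(X)=\frac{\prod_{w\in W}\phi_w}{(1-t)^{r(X)+\ell(X)}},\qquad
\phi_w=\begin{cases}
(d(w)-1)t-1&\text{if $w$ has type }\tP,\\
|A_w|\,t-1&\text{if $w$ has type }\tZ,\\
t&\text{if $w$ has type }\tI,\\
t^2&\text{if $w$ has type }\tF.
\end{cases}
\]
If $X$ is a nonvoid leaf, then $x^{|W|}\phi(X)$ is precisely its contribution to \eqref{eq:leaves}.

\begin{lemma}\label{lem:conservation}
The sum of $\phi(X)$ over all leaves of $\T_W$, void or not, is $u_W(t)/(1-t)^{\Delta^W}$.
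\end{lemma}

\begin{proof}
This is the value of $\phi$ at the root. It therefore suffices to show that the value at a block $X$ that is not a leaf is the sum of the values at its children in $\T_W$. Put $a=|A|$ in the notation of Lemma \ref{lem:local}.

The numerator of $\phi$ is additive in this sense under (R1)--(R4). Indeed, for (R1), (R3), and (R4) there is one child in $\T_W$ and the numerator does not change, while for (R2) we have
\[
at-1=\bigl((a-1)t-1\bigr)+t.
\]

A propagation step does not change $r$. Every half-edge that dies lies in the component of $\Gamma_W$ containing $e$, since a half-edge other than $h$ can die only if $v(h)\notin W$. That component already contains the dead half-edge $h'$, so $\ell$ does not change either. This settles the case of propagation.

In the other two steps, the halves of each edge of $X$ are both live or both dead. The half-edges at a vertex outside $W$ are also all live or all dead. Hence the component of $\Gamma_W$ containing $h$ is entirely live in $X$, and $\ell$ drops by exactly one in each child in which $h$ dies. In a seeding step, this drop cancels the increase in $r$. In a resolution step, $h$ dies only in the first child, and the claim amounts to the identities
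\[
at-1=(1-t)\bigl((a-1)t-1\bigr)+(a-1)t^2,\qquad t=(1-t)\,t+t^2
\]
for (R5) and (R6), respectively.
\end{proof}

\begin{lemma}\label{lem:void}
If $X$ is a void leaf of $\T_W$, then $W\neq\varnothing$ and $r(X)+\ell(X)\leq\Delta^{|W|-1}$.
\end{lemma}

\begin{proof}
Some $w\in W$ has type $\tZ$ or $\tI$ and no live half-edge. Put $W'=W\setminus\{w\}$. By Lemma \ref{lem:seeds} we have $M(X)\subseteq W'$, so the $r(X)$ seeds lie in distinct components of $\Gamma_{W'}$. The $\ell(X)$ entirely live components of $\Gamma_W$ contain no half-edge at $w$, so they are also components of $\Gamma_{W'}$. They contain no seed, since the seeds are dead. Thus $r(X)+\ell(X)\leq\Delta^{W'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matching}]
We use the matching of Lemma \ref{lem:series}. Let $\sigma$ be a nonvoid leaf of dimension $i\leq N$, and let $W$ be its set of vertices of type $\tF$. Then $M(\sigma)\subseteq W$ and $|W|\leq i$. Moreover $W\subseteq\Vess$, since choosing $Z(A')$ in (R1) at a univalent vertex gives a void block.

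Suppose that the path to $\sigma$ passes through an exceptional child. If this child has $X_e=\{\bar h\}$, then $|W|<i$. If it arises from (R3) at a vertex $w$, then $w$ does not have type $\tF$ before that step and has no live half-edge after it, so $w\in W\setminus M(\sigma)$. In both cases $|M(\sigma)|<i$, so $i\geq1$ and $r(\sigma)\leq\Delta^{i-1}$ by Lemmas \ref{lem:delta} and \ref{lem:seeds}. If the path passes through no exceptional child, then $|W|=i$, and $\sigma$ belongs to $\T_W$ and to no other such subtree.

For $i\geq1$, Lemmas \ref{lem:void} and \ref{lem:conservation} now give
\[
\sum_kc_i(k)t^k\ \equiv_{\Delta^{i-1}}\sum_{|W|=i}\ \sum_{\substack{\text{nonvoid leaves}\\ X\in\T_W}}\phi(X)\ \equiv_{\Delta^{i-1}}\sum_{|W|=i}\ \sum_{\substack{\text{all leaves}\\ X\in\T_W}}\phi(X)=G_i(t).
\]
For $i=0$, the relevant leaves are those of $\T_\varnothing$, none of which is void. Lemma \ref{lem:conservation} gives $\sum_kc_0(k)t^k=1/(1-t)$.
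\end{proof}

\section{Growth of homology}\label{sec:homology}

We turn to Theorems \ref{thm:expansion} and \ref{thm:torsion}. Both rest on the fact that the complex $S_v$ splits as soon as a difference of two edges at $v$ is inverted.

\subsection{Localization}

Let $J_v\subseteq R$ be the image of $\partial_v$. Put $S_v^0=S_v$, $S_v^1=D_v[1]$, and $S_v^2=R[1]$, where $[1]$ places a module in degree one. Projection to degree one and the map $\partial_v$ give weight-preserving chain maps
\begin{equation}\label{eq:three}
S_v^0\longrightarrow S_v^1\longrightarrow S_v^2 .
\end{equation}
The identity of $R$ is a null-homotopy of their composite.

\begin{lemma}\label{lem:split}
Let $\pp$ be a prime of $R$ not containing $J_v$. After localization at $\pp$, the sequence \eqref{eq:three} is isomorphic, in the homotopy category of complexes, to a split short exact sequence
\[
R_\pp^{\,d(v)-2}[1]\longrightarrow R_\pp^{\,d(v)-1}[1]\longrightarrow R_\pp[1].
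\]
\end{lemma}

\begin{proof}
The localization of $\partial_v$ is surjective, hence split. Its kernel $K$ is projective over a local ring, hence free of rank $d(v)-2$. The complex $(S_v)_\pp$ is the direct sum of $K[1]$ and a contractible complex.
\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
For a disjoint union $\Xi$ of normal graphs and intervals, put
\[
\beta_\Xi=\sum_{i,k}\dim H_i(B_k(\Xi);\F)\,x^it^k,\qquad
Q_\Xi=\sum_{W\subseteq\Vess(\Xi)}(-x)^{|W|}\,u_W\,\beta_{\Xi_W}.
\]
Both are polynomial in $x$. By the K\"unneth theorem, both are multiplicative under disjoint union. Since $(\Gamma_W)_{W'}=\Gamma_{W\sqcup W'}$ and $u_Wu_{W'}=u_{W\sqcup W'}$, inclusion--exclusion gives
\[
\beta_\Gamma=\sum_{W\subseteq\Vess}x^{|W|}\,u_W\,Q_{\Gamma_W}.
\]
This is the asserted formula, with $q_C=(1-t)Q_C$ for connected $C$. We have $q_C(0,t)=1$ because each $B_k(C)$ is connected, and $q_C=1$ for an interval. It remains to show that, for normal $\Gamma$ and each $i$, the coefficient of $x^i$ in $Q_\Gamma$ is a polynomial divided by $1-t$.

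Take $R=\F[E]$. For $\alpha\colon\Vess\to\{0,1,2\}$, define the finitely generated graded $R$-module
\[
\mathcal N^\alpha=H_i\Bigl(\bigotimes_{v\in\Vess}S_v^{\alpha(v)}\Bigr).
\]
The maps \eqref{eq:three} induce one differential for each vertex, and these differentials commute. Let $\mathcal N$ be the total complex, formed with the usual signs. If $W=\{v:\alpha(v)>0\}$, then Theorem \ref{thm:chain} gives
\[
\mathcal N^\alpha\cong H_{i-|W|}(B(\Gamma_W);\F)\otimes\bigotimes_{\alpha(v)=1}D_v .
\]
In the alternating sum of the Hilbert series of these modules, the choices $\alpha(w)=1$ and $\alpha(w)=2$ together contribute the factor $1-(d(w)-1)t$. This alternating sum is therefore the coefficient of $x^i$ in $Q_\Gamma$. It is also the alternating sum of the Hilbert series of the cohomology modules of $\mathcal N$.

Suppose that a prime $\pp$ does not contain some $J_v$. Tensoring with a complex and taking homology is an additive functor on the homotopy category. By Lemma \ref{lem:split}, every three-term row of $\mathcal N_\pp$ in the direction of $v$ is thus a short exact sequence, so $\mathcal N_\pp$ is acyclic. Hence the cohomology of $\mathcal N$ is annihilated by a power of $J=\sum_vJ_v$. Since $\Gamma$ is connected, $J$ is generated by all differences of edges, and $R/J$ is a polynomial ring in one variable. The Hilbert series of each cohomology module is therefore a polynomial divided by $1-t$.
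\end{proof}

\subsection{Torsion}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For an Abelian group $A$, let $A[p]$ be the kernel of multiplication by $p$, and put
\[
\Phi(A)=\bigl(A[p]\cap p^{n-1}A\bigr)\big/\bigl(A[p]\cap p^nA\bigr).
\]
If $A$ is finitely generated, then $\dim_{\F_p}\Phi(A)$ is the number of its summands $\Z/p^n$. On modules over a commutative ring, $\Phi$ is additive and commutes with flat base change.

Take $R=\Z[E]$, and put $T_W=\Phi(H_{i-|W|}(B(\Gamma_W);\Z))$ and $T=T_\varnothing$. These are finitely generated graded $\F_p[E]$-modules. The number in question is the Hilbert function of $T$, so we must show that the Krull dimension of $T$ is the maximum of $\Delta^W$ over the well-separating sets $W$ with $T_W\neq0$.

For $W\subseteq\Vess$, let $\pp_W=(p)+\sum_{v\notin W}J_v$. The quotient $R/\pp_W$ is the polynomial ring over $\F_p$ on the components of $\Gamma_W$, so it has dimension $\Delta^W$. The set $W$ is well-separating if and only if $J_w\not\subseteq\pp_W$ for all $w\in W$.

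Given a prime $\pp$ containing $p$, let $W=\{v:J_v\not\subseteq\pp\}$. Then $\pp\supseteq\pp_W$, so $W$ is well-separating. Theorem \ref{thm:chain} and Lemma \ref{lem:split} give
\begin{equation}\label{eq:localT}
T_\pp\cong(T_W)_\pp^{\oplus\prod_{w\in W}(d(w)-2)}.
\end{equation}
If $T_\pp\neq0$, then $T_W\neq0$ and $\dim R/\pp\leq\Delta^W$. This proves the upper bound.

Conversely, let $W$ be well-separating with $T_W\neq0$. Let $R_0\subseteq R$ be the subring generated by differences of edges lying in a common component of $\Gamma_W$. Then $R$ is a polynomial ring over $R_0$, and the complex $\bigotimes_{v\notin W}S_v$ is extended from $R_0$. Hence $T_W\cong T'\otimes_{R_0}R$ for a nonzero finitely generated graded $R_0/p$-module $T'$. By the graded Nakayama lemma, $T'$ surjects onto $\F_p$, so $T_W$ surjects onto $R/\pp_W$. Now \eqref{eq:localT} applies with $\pp=\pp_W$ and shows that $\pp_W$ lies in the support of $T$. Thus $\dim T\geq\Delta^W$.
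\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bound is Theorem \ref{thm:cells}. Let $\tau_j(k)$ be the number of summands $\Z/2$ in $H_j(B_k(\mathsf K_n);\Z)$. The universal coefficient theorem gives
\[
m_i(k)\geq b_i(k;\F_2)\geq b_i(k;\Q)+\tau_i(k)+\tau_{i-1}(k).
\]
By Ko and Park \cite[Theorem 3.16]{KP}, the group $H_1(B_k(C);\Z)$ has a summand $\Z/2$ whenever $C$ is a connected nonplanar graph and $k\geq2$. If $i\leq2$, then $\Delta^{i-1}=1$, and the inequality $\tau_1(k)\geq1$ suffices.

If $i\geq3$, let $W$ be any set of $i-1$ vertices. It is well-separating, and $\Delta^W=\Delta^{i-1}$. One component of $(\mathsf K_n)_W$ contains $\mathsf K_{n-i+1}$ and so is nonplanar. Hence $T_W\neq0$ for the prime power $2$, in the notation of the previous proof, and that proof shows that $\tau_i(k)$ is eventually a polynomial of degree at least $\Delta^{i-1}-1$.
\end{proof}

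\end{document}
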